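# Perfect state transfer on cubelike graphs is a rank-one condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheung and Godsil characterized perfect state transfer on a cubelike graph by the sizes of the intersections of the words in its binary code. We prove their theorem by taking ranks in one matrix identity. The identity shows that the number of vertices occupied by the walk at time $\pi/(2\Delta)$ is the rank of the matrix $\big(e^{2\pi i|x\cap y|/\Delta}\big)$, where $x,y$ run over the supports of the code words. Their criterion is the case of rank one. The proof is self-contained and works at every time, so the period and the transfer times need no separate spectral argument.

## 1. The theorem

Let $V=\mathbb Z_2^d$, let $C$ be a nonempty subset of $V\setminus\{0\}$, and put $m=|C|$. The *cubelike graph* $X(C)$ has vertex set $V$, with $v$ adjacent to $v+c$ for each $c\in C$. Let $A$ be its adjacency matrix. The matrix $H(t)=\exp(itA)$ is symmetric and unitary.

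Suppose $|H(t)_{0,u}|=1$ at a time $t>0$. If $u\ne0$, there is *perfect state transfer* from $0$ to $u$. If $u=0$, then $t$ is a *period*. Translations are automorphisms, so nothing is lost by starting at $0$.

Let $M$ be the $d\times m$ matrix whose columns are the elements of $C$. Its row space over $\mathbb Z_2$ is the *code* of the graph. The code word $a^TM$ has support
$$C_a=\{c\in C: a\cdot c=1\}.$$
Since $C_{a+b}$ is the symmetric difference of $C_a$ and $C_b$,
$$|C_{a+b}|=|C_a|+|C_b|-2|C_a\cap C_b|. \tag{1}$$
Write $w_j=|C_{e_j}|$ for the weight of row $j$ of $M$. The *divisor* $D$ of the code is the greatest common divisor of all the weights $|C_a|$.

**Theorem 1 (Cheung–Godsil).** *Let $\Delta>0$ be real, let $t=\pi/(2\Delta)$, and let $u\in V$. The following are equivalent.*

- **(a)** $|H(t)_{0,u}|=1$.
- **(b)** *For every $a\in V$, the number $|C_a|/\Delta$ is an integer with the same parity as $a\cdot u$.*
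- **(c)** *For all $a,b\in V$, the number $|C_a\cap C_b|/\Delta$ is an integer, and $u=(w_1/\Delta,\dots,w_d/\Delta)\bmod 2$.*

In (c), each $w_j/\Delta$ is an integer by the case $a=b=e_j$.

For integer $\Delta$ and $u\neq0$ this is [4, Theorem 4.1], with one necessary correction. Condition (c) as printed in the arXiv version of [4] places no restriction on the target vertex. For $\Delta=1$ it is then always true, although $K_4=X(\mathbb Z_2^2\setminus\{0\})$ has no perfect state transfer. We have added the formula for $u$, which agrees with the target identified in [4, Corollary 4.2]. The proof below also shows that the printed condition is equivalent to "(a) holds for some $u$, possibly $0$".

### Previous work

Bernasconi, Godsil and Severini [2] settled the time $\pi/2$. Cheung and Godsil [4] proved Theorem 1, showed that the minimum period is $\pi/D$, and identified the transfer time $\pi/(2D)$.

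Eigenvalue criteria corresponding to (b), together with the set of all transfer times, were later obtained in greater generality. Coutinho, Godsil, Guo and Vanhove [5, Theorem 4.3] treated association schemes, and Tan, Feng and Cao [9, Theorem 2.4] treated abelian Cayley graphs. These criteria do not include the intersection condition (c). Chan [3] showed that the transfer time can be arbitrarily small.

The simplest earlier proof of the whole theorem that I know is the one in [4].

### What is new

The contribution is a direct proof of (a) ⇔ (c) from identity (3) below. The identity also determines the multiset of transition probabilities at every time (Proposition 3). I have not found this argument or that proposition in the literature.

The idea behind it is a standard fact in communication complexity: the rank of the matrix $(f(a+b))_{a,b}$ is the number of nonzero Fourier coefficients of $f$. This is credited to Bernasconi and Codenotti [1]; see also [7]. The one line we need is included below, and no proof in this paper depends on a citation.

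## 2. Proof of Theorem 1

Let $h$ be column $0$ of $\exp(it(A-mI))$. It is a unit vector with $|h_v|=|H(t)_{0,v}|$. Define matrices $W,G$ and a vector $f$, all indexed by $V$, by
$$W_{a,v}=(-1)^{a\cdot v},\qquad G_{a,b}=e^{2\pi i|C_a\cap C_b|/\Delta},\qquad f_a=e^{-\pi i|C_a|/\Delta}.$$
Here $W$ is the usual Hadamard matrix, with $W^2=2^dI$.

We have $\sum_{c\in C}(-1)^{a\cdot(v+c)}=(m-2|C_a|)(-1)^{a\cdot v}$. So row $a$ of $W$ is a left eigenvector of $A-mI$ with eigenvalue $-2|C_a|$, and hence of $\exp(it(A-mI))$ with eigenvalue $f_a$. Reading off coordinate $0$ gives
$$Wh=f. \tag{2}$$
By (2) and (1), $\sum_v W_{a,v}h_vW_{v,b}=f_{a+b}=f_aG_{a,b}f_b$. That is,
$$\boxed{\,W\operatorname{diag}(h)\,W=\operatorname{diag}(f)\,G\,\operatorname{diag}(f).\,} \tag{3}$$

**(a) ⇔ (b).** The entries of the unit vector $h$ sum to $f_0=1$, so (a) says that $h$ is the indicator vector of $u$. By (2), this says that $f$ is column $u$ of $W$, which is (b).

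**(a) ⇔ (c).** By (3), the number of nonzero entries of $h$ is the rank of $G$. Row $0$ and column $0$ of $G$ consist of ones, so $G$ has rank one exactly when all its entries are $1$. Thus (a) holds for some vertex if and only if every $|C_a\cap C_b|/\Delta$ is an integer. By (b) with $a=e_j$, the $j$th coordinate of that vertex is $w_j/\Delta \bmod 2$. ∎

## 3. Times, periods and the target vertex

We now deduce the results that accompany the theorem in [4], including those stated in its abstract. The convenient parameter is the greatest common divisor of the intersection sizes. Put
$$g=\gcd\{|C_a\cap C_b|:a,b\in V\},\qquad \sigma=(w_1/g,\dots,w_d/g)\bmod 2.$$
The integrality condition in (c) says that $k=g/\Delta$ is an integer. So (a) ⇔ (c) can be restated, for $t>0$, as
$$|H(t)_{0,u}|=1\iff t=\frac{k\pi}{2g}\ \text{ and }\ u=k\sigma\ \text{ for some integer }k\ge1. \tag{4}$$

Following [4], the *centre* of the code is $(w_1/\delta,\dots,w_d/\delta)\bmod 2$, where $\delta=\gcd(w_1,\dots,w_d)$. The code is *self-orthogonal* if every $|C_a\cap C_b|$ is even.

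**Corollary 2.**

1. *Perfect state transfer occurs if and only if $D=g$. In that case it occurs exactly at the odd multiples of $\pi/(2D)$, and it takes $0$ to the centre of the code.*
2. *The periods are exactly the positive multiples of $\pi/D$.*
3. *If there is perfect state transfer at time $\pi/(2\Delta)$ with $\Delta$ an integer, then $\Delta=D$.*
4. *There is perfect state transfer at time $\pi/2$ if and only if $\sum_{c\in C}c\ne0$, and this sum is then the target.*
5. *There is perfect state transfer at time $\pi/4$ if and only if $D=2$ and the code is self-orthogonal.*

*Proof.* Taking $a=b$ gives $g\mid D$, and (1) gives $D\mid 2g$. Theorem 1 with $\Delta=g$ gives $|C_a|/g\equiv a\cdot\sigma \pmod 2$ for all $a$. Hence
$$D=g\ \text{ if }\sigma\ne0,\qquad D=2g\ \text{ if }\sigma=0.$$

*Parts 1 and 2* now follow from (4), with target $\sigma$. If $\sigma\neq0$, then some $w_j/g$ is odd, so $\delta/g$ is odd and $\sigma$ is the centre.

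*Part 3.* By part 1, $D/\Delta$ is an odd integer, so it suffices to show that $D$ is a power of $2$ (compare [9, Lemma 4.2]). The eigenvector equation in Section 2 says that
$$A-mI=2^{-d}\,W\operatorname{diag}(-2|C_a|)\,W.$$
For $c\in C$, the $(c,0)$ entry gives $\sum_a(-1)^{a\cdot c}|C_a|=-2^{d-1}$. Therefore $D\mid 2^{d-1}$.

*Part 4* is (a) ⇔ (c) with $\Delta=1$, since $(w_1,\dots,w_d)\bmod 2$ is the sum of the columns of $M$.

*Part 5.* By parts 1 and 3, transfer occurs at $\pi/4$ if and only if $D=g=2$. Since $g\mid D$, this says that $D=2$ and $g$ is even. ∎

## 4. Higher rank

The same identity describes the walk when it is spread over several vertices.

**Proposition 3.** *For every $t>0$, the numbers $|H(t)_{0,v}|$, $v\in V$, are the singular values, with multiplicity, of the matrix*
$$2^{-d}\big(e^{4it|C_a\cap C_b|}\big)_{a,b\in V}.$$

*Proof.* This matrix is $2^{-d}G$. In (3), both $2^{-d/2}W$ and $\operatorname{diag}(f)$ are unitary. So $2^{-d}G$ and $\operatorname{diag}(h)$ have the same singular values. ∎

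For example, at $t=\pi/4$ we have $G_{a,b}=(-1)^{a^TMM^Tb}$. Let $r$ be the rank of $MM^T$ over $\mathbb Z_2$. The rows of $G$ are $2^r$ distinct rows of $W$, each repeated $2^{d-r}$ times. So $G$ has exactly $2^r$ nonzero singular values, all equal, and the walk is uniformly distributed on $2^r$ vertices. Self-orthogonality is the case $r=0$. This agrees with Shepherd's theorem [8] that the distribution at time $\pi/4$ is uniform on an affine subspace.

## 5. Comparison with the earlier proofs

The proof in [4] is itself elementary, and we keep two of its ingredients: the eigenvalue formula and identity (1). Our step (a) ⇔ (b) is the usual comparison of eigenvalues, as in [5], carried out on a single column. The savings are as follows.

- **The intersection condition.** In [4] it is reached through a chain of reformulations. An entry of $H(t)$ is expanded in spectral idempotents, and equality in the triangle inequality gives a parity condition. This is converted to an additivity condition, then to a congruence on weights, and finally to (c). Here (a) and (c) concern the ranks of the two sides of (3).
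- **The structure of $H(t)$.** The arguments in [4] and [5] start from the fact, due to Godsil [6], that at a transfer time $H(t)$ is a scalar multiple of a permutation matrix of order two. Here we use only that one column has norm $1$.
- **The times.** In [4], the time $\pi/2$, the minimum period and the main theorem have three separate proofs. The more general criteria of [5] and [9] describe the transfer times through $2$-adic valuations of eigenvalue differences. Here all periods and transfer times are read from (4), which is a restatement of the theorem.

## References

[1] A. Bernasconi and B. Codenotti, Spectral analysis of Boolean functions as a graph eigenvalue problem, *IEEE Trans. Comput.* 48 (1999), 345–351.

[2] A. Bernasconi, C. Godsil and S. Severini, Quantum networks on cubelike graphs, *Phys. Rev. A* 78 (2008), 052320. arXiv:0808.0510.

[3] A. Chan, Complex Hadamard matrices, instantaneous uniform mixing and cubes, arXiv:1305.5811.

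[4] W.-C. Cheung and C. Godsil, Perfect state transfer in cubelike graphs, *Linear Algebra Appl.* 435 (2011), 2468–2474. arXiv:1010.4721.

[5] G. Coutinho, C. Godsil, K. Guo and F. Vanhove, Perfect state transfer on distance-regular graphs and association schemes, *Linear Algebra Appl.* 478 (2015), 108–130. arXiv:1401.1745.

[6] C. Godsil, Periodic graphs, *Electron. J. Combin.* 18(1) (2011), #P23.

[7] A. Montanaro and T. Osborne, On the communication complexity of XOR functions, arXiv:0909.3392.

[8] D. Shepherd, Binary matroids and quantum probability distributions, arXiv:1005.1744.

[9] Y. Tan, K. Feng and X. Cao, Perfect state transfer on abelian Cayley graphs, arXiv:1712.09260.

Theorem numbers refer to the arXiv versions.
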